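\documentclass[11pt]{amsart} \textwidth=14.5cm \oddsidemargin=1cm \evensidemargin=1cm
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\VV}{\mathbb V}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^{\imath}}
\newcommand{\Uj}{\mathbf U^{\jmath}}
\newcommand{\HB}{\mathcal H_m}
\newcommand{\LL}{\mathtt L}
\newcommand{\hf}{\frac12}
\newcommand{\ibar}{\psi_{\imath}}
\newcommand{\jbar}{\psi_{\jmath}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}

\title[An elementary proof of Schur duality of type B]
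{An elementary proof of the multiparameter Schur duality of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 20C08}

\begin{document}

\begin{abstract}
We give a short proof of the Bao--Wang--Watanabe duality between a coideal
subalgebra of the quantum group of type A and the two-parameter Hecke algebra of
type B. It consists of an induction based on the three terms in the coproduct of
a generator. The same method shows that the $\imath$-canonical basis of the tensor
space is Lusztig's basis with unequal parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\VV$ be the natural representation of $\U=\U_q(\mathfrak{sl}_N)$. In Jimbo's
duality \cite{J86}, the centralizer of $\U$ on $\VV^{\otimes m}$ is the image of a
Hecke algebra of type A. Bao, Wang and Watanabe \cite{BWW18} proved that if this
Hecke algebra is enlarged to the Hecke algebra $\HB$ of type $B_m$ with parameters
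$p,q$, then its partner in the duality becomes one of Letzter's coideal subalgebras
$\Ui\subset\U$ \cite{Le99}. They also showed that the $\imath$-canonical basis of
$\VV^{\otimes m}$ is the basis attached by Lusztig \cite{L03} to a weight function
$\LL$. The case $p=q$ goes back to \cite{BW18}; for $p=1$ see \cite{B17,ES18}.

Following \cite{BW18}, the proof in \cite{BWW18} realizes the generator $H_0$ of
$\HB$ by a $K$-matrix, and obtains the double centralizer property by deforming the
classical duality for the hyperoctahedral group. Shen and Wang \cite{SW23} extended
both theorems to Satake diagrams with black nodes. Another route, modeled on
\cite{BLM90}, is to find generators of $\End_{\HB}(\VV^{\otimes m})$ from
multiplication formulas and monomial bases; see \cite{BKLW18} for equal parameters
and \cite{LL21} for unequal ones.

\subsection{}
We prove the duality directly. As an $\HB$-module, $\VV^{\otimes m}$ is a direct sum
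of cyclic modules generated by certain pure tensors $M_f$, and the projections to
the summands come from $\Ui$. An $\HB$-endomorphism must send $M_f$ into a tensor
product $P_f$ of quantum symmetric powers. It is therefore enough to show that
\[
P_f=\Ui M_f .
\]
We add one symmetric power at a time. The coproduct of a generator of $\Ui$ has
three terms, and the inductive step uses each of them once.

No $K$-matrix, passage to $q=1$, classification of simple modules, or multiplication
formula is needed. We do not assume the double centralizer theorem of type A either,
classical or quantum. The outside facts used are that the Hecke operator on
$\VV\otimes\VV$ commutes with $\U$, and the density theorem. The argument applies
without change to the generic parameters, to their specializations by weight
functions with $q\ne1$, and to all positive real $p,q$ with $q\neq1$.

The theorem on bases comes down to the compatibility of $H_0$ with the bar involution
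$\ibar$. One step of our induction shows that $\VV^{\otimes m}$ is generated over
$\Ui$ by the tensors whose last factor has lowest weight. This reduces the
compatibility to a computation on a single vector of $\VV$. Here we take for granted
the quasi-$R$-matrix, the intertwiner $\Upsilon$ and Lusztig's basis, which are
needed to state the theorem. Neither the $K$-matrix nor the integrality of $\Upsilon$
is used.

\subsection{}
Several ingredients are borrowed. Describing homomorphisms out of a permutation
module by invariant vectors, and producing idempotents from the Cartan part, are
standard for $q$-Schur algebras; cf.\ \cite{DJ89,DG02}. The check that the two
actions commute is close to computations in \cite{BWW18,ES18,SW23}.
Lemma~\ref{lem:lower} adapts the familiar arguments by which extremal vectors
generate a tensor product \cite[\S23.3]{L94}, or generate a simple $\U$-module over
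$\Ui$ \cite{BW18}. The type A part of the comparison of bar involutions is due to
\cite{FKK98}. What we contribute is the induction in Proposition~\ref{prop:cyclic},
together with the reduction to $m=1$ in Proposition~\ref{prop:bar}.

For $N$ even, the duality is proved in Section~\ref{sec:duality} and the bases are
compared in Section~\ref{sec:bases}. The parity of $N$ matters in only three short
verifications, which are carried out for odd $N$ in Section~\ref{sec:odd}.

\section{The $\imath$-Schur duality via symmetric tensors}
\label{sec:duality}

In this section we prove the duality for $N$ even. We work over a subfield $\F$ of
$\R$ containing positive numbers $p,q$ with $q\ne1$. Choosing $p,q$ algebraically
independent gives the field $\Q(p,q)$ of rational functions. Choosing a
transcendental $v>0$ gives $\Q(v)$, with $p$ and $q\neq1$ arbitrary integer powers
of $v$.

\subsection{The coideal subalgebra $\Ui$}
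Let $N\ge2$ and $n=(N-1)/2$, and put
\[
I=\{-n,-n+1,\dots,n\},\qquad \I=\{-n+\tfrac12,-n+\tfrac32,\dots,n-\tfrac12\}.
\]
The quantum group $\U$ of $\mathfrak{sl}_N$ over $\F$ has generators
$E_i,F_i,K_i^{\pm1}$ $(i\in\I)$ and coproduct
\[
\Delta(E_i)=1\otimes E_i+E_i\otimes K_i^{-1},\quad
\Delta(F_i)=F_i\otimes1+K_i\otimes F_i,\quad \Delta(K_i)=K_i\otimes K_i .
\]
It acts on $\VV=\bigoplus_{a\in I}\F u_a$ by
\[
E_iu_a=\delta_{a,i+\hf}u_{a-1},\qquad F_iu_a=\delta_{a,i-\hf}u_{a+1},\qquad
K_iu_a=q^{\delta_{a,i-1/2}-\delta_{a,i+1/2}}u_a .
\]
The tensors $M_f=u_{f(1)}\otimes\cdots\otimes u_{f(m)}$, for $f\in I^m$, form a basis
of $\VV^{\otimes m}$; for $m=0$ this is the trivial module. In this basis $K_i$ is
diagonal, $E_i$ lowers one entry $i+\hf$ by $1$ in all possible ways, and $F_i$
raises one entry $i-\hf$ by $1$ in all possible ways. All the coefficients are powers
of $q$, hence positive.

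Let $N$ be even, so that $0\in\I$ and $0\notin I$. The subalgebra $\Ui$ is generated
by
\begin{equation}\label{eq:B}
k_i=K_iK_{-i}^{-1},\qquad
B_i=E_i+\varsigma_iF_{-i}K_i^{-1}+\delta_{i,0}\,\kappa K_i^{-1}\qquad(i\in\I),
\end{equation}
where $\kappa=(p-p^{-1})/(q-q^{-1})$, $\varsigma_0=q$, and $\varsigma_i=1$ for
$i\neq0$. Note that $k_{-i}=k_i^{-1}$. In the notation of \cite{BWW18}, $B_0=t$, and
$B_i=e_i$, $B_{-i}=f_i$ for $i>0$. Applying $\Delta$ to \eqref{eq:B} gives, for $x$
and $y$ in tensor powers of $\VV$,
\begin{equation}\label{eq:three}
B_i(x\otimes y)=B_ix\otimes K_i^{-1}y\;+\;x\otimes E_iy\;+\;
\varsigma_i\,k_{-i}x\otimes F_{-i}K_i^{-1}y .
\end{equation}
For $a\in I$, let $\Ui_{<a}$ be the subalgebra generated by all the $k_i$ and by the
$B_i$ with $i<a$.

\subsection{The action of the Hecke algebra}
Let $W=\langle s_0,\dots,s_{m-1}\rangle$ be the Weyl group of type $B_m$. It acts on
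$I^m$ on the right: $s_0$ changes the sign of the first entry, and $s_j$ $(j\geq1)$
exchanges the entries in positions $j$ and $j+1$. Each orbit has exactly one element
in
\[
I^m_+=\{f\in I^m\mid 0\le f(1)\le\cdots\le f(m)\}.
\]
Put $q_0=p$ and $q_j=q$ for $j\ge1$. The Hecke algebra $\HB$ has generators
$H_0,\dots,H_{m-1}$, satisfying the braid relations of $W$ and
$H_j^{-1}=H_j+q_j-q_j^{-1}$. Call $j$ an \emph{ascent} of $g\in I^m$ if $j\ge1$ and
$g(j)<g(j+1)$, or if $j=0$ and $g(1)>0$. The right action of $\HB$ on
$\VV^{\otimes m}$ is
\begin{equation}\label{eq:H}
M_gH_j=\begin{cases}
q_j^{-1}M_g&\text{if }g\cdot s_j=g,\\
M_{g\cdot s_j}&\text{if $j$ is an ascent of $g$},\\
M_{g\cdot s_j}+(q_j^{-1}-q_j)M_g&\text{if $j$ is an ascent of $g\cdot s_j$}.
\end{cases}
\end{equation}
We write $\Phi$ and $\Psi$ for the actions of $\Ui$ and $\HB$ on $\VV^{\otimes m}$.

\begin{lem}\label{lem:commute}
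The actions $\Phi$ and $\Psi$ commute.
\end{lem}

\begin{proof}
For $j\geq1$, the operator $H_j$ commutes with all of $\U$, by the usual computation
on $\VV\otimes\VV$ \cite{J86}. Since $H_0$ acts on the first factor only,
\eqref{eq:three} reduces the claim for $H_0$ to $m=1$. There $k_i$ has the same
eigenvalue on $u_a$ and $u_{-a}$. If $|i|\ge1$, then $B_i$ sends $u_{\pm(i+\hf)}$ to
$u_{\pm(i-\hf)}$ and kills the other basis vectors. It commutes with $H_0$ because
$i+\hf$ and $i-\hf$ have the same sign. Finally,
\begin{equation}\label{eq:B0}
B_0u_{\hf}=u_{-\hf}+\kappa q\,u_{\hf},\qquad
B_0u_{-\hf}=u_{\hf}+\kappa q^{-1}u_{-\hf}.
\end{equation}
So $B_0$ acts as $H_0+\kappa q$ on the span of $u_{\pm\hf}$, and it acts as $\kappa$
on the other $u_a$.
\end{proof}

For $f\in I_+^m$, let $T_f$ be the span of the $M_g$ with $g\in f\cdot W$, and let
$\pi_f$ be the projection of $\VV^{\otimes m}=\bigoplus_fT_f$ onto $T_f$.

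\begin{lem}\label{lem:orbit}
We have $T_f=M_f\HB$. The $T_f$ are the joint eigenspaces of the $k_i$, so that each
$\pi_f$ is a polynomial in the $\Phi(k_i)$.
\end{lem}

\begin{proof}
If $g\cdot s_j\ne g$, then $M_{g\cdot s_j}$ is $M_gH_j$ or $M_gH_j^{-1}$. This gives
the first claim. For $g\in I^m$ and $a\in I$, put $\nu_a=|g^{-1}(a)|+|g^{-1}(-a)|$.
Knowing these numbers is the same as knowing the orbit of $g$. Now
$k_iM_g=q^{\nu_{i-1/2}-\nu_{i+1/2}}M_g$, and the $\nu_a$ are determined by their
successive differences, since their sum is $2m$.
\end{proof}

\subsection{Symmetric tensors}
By \eqref{eq:H}, for a vector $y=\sum_gy(g)M_g$ we have
\begin{equation}\label{eq:inv}
yH_j=q_j^{-1}y\quad\Longleftrightarrow\quad
y(g\cdot s_j)=q_j^{-1}y(g)\ \text{ whenever $j$ is an ascent of $g$}.
\end{equation}
Hence the $\U$-module
$S^d=\{y\in\VV^{\otimes d}\mid yH_j=q^{-1}y\text{ for }1\le j<d\}$ has the basis
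\[
y_\lambda=\sum_{g}q^{-\operatorname{inv}(g)}M_g .
\]
Here $\lambda$ is a multiset of $d$ elements of $I$, $g$ runs over its distinct
orderings, and $\operatorname{inv}(g)$ is the number of inversions of $g$. If
$i+\hf\notin\lambda$, then $E_iy_\lambda=0$. Otherwise $E_iy_\lambda$ is a
\emph{nonzero} multiple of $y_\mu$, where $\mu$ is obtained by lowering one entry
$i+\hf$ by $1$. Indeed, it lies in $S^d$ and is a sum of positive multiples of tensors
$M_g$ with $g$ an ordering of $\mu$. In the same way $F_i$ raises one entry $i-\hf$.

For $a\in I$, let $S^d_a$ be the span of the $y_\lambda$ with all entries $\ge a$. It
is stable under all $F_i$ and $K_i^{\pm1}$, and it is killed by $E_i$ for $i<a-1$.

\begin{lem}\label{lem:lower}
Let $X$ be a $\Ui$-submodule of a tensor power of $\VV$, and let $a\in I$. Then
$X\otimes S^d=\Ui_{<a}(X\otimes S^d_a)$.
\end{lem}

\begin{proof}
Call the right-hand side $Z$. We show that $X\otimes y_\lambda\subset Z$ by descending
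induction on the sum of the entries of $\lambda$. We may assume that $\lambda$ has an
entry $b<a$. Raise it by $1$ to get $\mu$, and put $i=b+\hf<a$. Apply
\eqref{eq:three} to $x\otimes y_\mu$, with $x\in X$. By induction $X\otimes y_\mu$ and
$X\otimes F_{-i}y_\mu$ lie in $Z$, and hence so do the left-hand side and the first
and third terms. Therefore $Z$ contains the second term, which is a nonzero multiple
of $x\otimes y_\lambda$.
\end{proof}

For $f\in I^m_+$, put $J(f)=\{j\mid f\cdot s_j=f\}$ and
\[
P_f=\{y\in\VV^{\otimes m}\mid yH_j=q_j^{-1}y\text{ for all }j\in J(f)\}.
\]
This space contains $M_f$, and it is a $\Ui$-module by Lemma~\ref{lem:commute}.

\begin{prop}\label{prop:cyclic}
Let $a\in I$ with $a\geq-\hf$, and let $m\ge0$. If all entries of $f\in I^m_+$ are
$\le a$, then $P_f=\Ui_{<a}M_f$.
\end{prop}

\begin{proof}
We use induction on $a$. If $a=-\hf$, then $m=0$ and there is nothing to prove.

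Let $a>0$. Write $f$ as a sequence $f'$ with entries in $[0,a-1]$, followed by
$d\ge0$ copies of $a$. With $x=M_{f'}$ and $X=P_{f'}$, we have
\[
M_f=x\otimes u_a^{\otimes d},\qquad P_f=X\otimes S^d,\qquad X=\Ui_{<a-1}\,x,
\]
the last equality by induction. Put $Z=\Ui_{<a}M_f$.

\emph{Step 1: $x\otimes S^d_a\subset Z$.} Let $i>a$, so that $B_{-i}\in\Ui_{<a}$. Both
$E_{-i}$ and $F_i$ kill $x$, so $B_{-i}x=0$. Also $E_{-i}$ kills $S^d_a$. For
$y_\lambda\in S^d_a$, only the third term of \eqref{eq:three} is left, and
$B_{-i}(x\otimes y_\lambda)$ is a nonzero multiple of $x\otimes F_iy_\lambda$. Starting
from $\lambda=\{a,\dots,a\}$ and raising one entry at a time, we reach every
$y_\lambda\in S^d_a$.

\emph{Step 2: $X\otimes S^d_a\subset Z$.} The subspace
$X'=\{x'\in X\mid x'\otimes S^d_a\subset Z\}$ contains $x$, and it is stable under the
group-like elements $k_i$. Let $i<a-1$, and apply \eqref{eq:three} to $x'\otimes y$,
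with $x'\in X'$ and $y\in S^d_a$. The left-hand side and the third term lie in $Z$,
and the second term is zero. So the first term lies in $Z$ for all such $y$, that is,
$B_ix'\in X'$. Hence $X'\supset\Ui_{<a-1}\,x=X$.

\emph{Step 3: $X\otimes S^d\subset Z$.} This follows from Step 2 and
Lemma~\ref{lem:lower}.
\end{proof}

\subsection{The double centralizer property}
We can now prove the first theorem of \cite{BWW18}.

\begin{thm}[$\imath$-Schur duality]\label{thm:duality}
The actions of $\Ui$ and $\HB$ commute, and
\[
\Phi(\Ui)=\End_{\HB}(\VV^{\otimes m}),\qquad
\End_{\Ui}(\VV^{\otimes m})^{\mathrm{op}}=\Psi(\HB).
\]
\end{thm}

\begin{proof}
The actions commute by Lemma~\ref{lem:commute}. Let
$\phi\in\End_{\HB}(\VV^{\otimes m})$ and $f\in I^m_+$. Then $\phi(M_f)\in P_f$, so
Proposition~\ref{prop:cyclic} gives $z_f\in\Ui$ with $\phi(M_f)=z_fM_f$. Thus $\phi$
and $z_f$ agree on $M_f\HB$, and Lemma~\ref{lem:orbit} shows that
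$\phi=\sum_f\Phi(z_f)\pi_f\in\Phi(\Ui)$.

By \eqref{eq:H}, each $H_j$ is a real symmetric matrix in the basis $\{M_g\}$. So the
orthogonal complement of an $\HB$-submodule is a complementary submodule, and
$\VV^{\otimes m}$ is semisimple over $\HB$. By the density theorem, an algebra of
operators acting semisimply on a finite-dimensional space equals its double
centralizer. The second equality therefore follows from the first.
\end{proof}

\begin{example}
For $N=2$ we have $\Ui=\F[B_0]$, and $I^m_+$ has a single element. The whole induction
then amounts to one remark: $B_0$ acts on $S^m$ by a tridiagonal matrix with nonzero
entries next to the diagonal, so $u_{1/2}^{\otimes m}$ is a cyclic vector.
\end{example}

\section{The bar involution and the two bases}
\label{sec:bases}

In this section we identify the $\imath$-canonical basis with the $\LL$-basis. We take
$\F$ to be $\Q(p,q)$, or $\Q(v)$ with $p$ and $q\ne1$ powers of $v$. The word
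\emph{anti-linear} refers to the automorphism of $\F$ that inverts the indeterminates.

\subsection{The involution $\ibar$}
We recall the definition of $\ibar$. Give $u_a$ the weight $\varepsilon_a$, and put
$\alpha_i=\varepsilon_{i-\hf}-\varepsilon_{i+\hf}$ and $Q^+=\sum_i\N\alpha_i$. Let
$\psi$ be the anti-linear automorphism of $\U$ that fixes $E_i,F_i$ and inverts $K_i$.
Lusztig's anti-linear involutions $\psi$ of the tensor powers of $\VV$ satisfy
\[
\psi(u_a)=u_a,\qquad \psi(x\otimes y)=\Theta\big(\psi(x)\otimes\psi(y)\big),\qquad
\psi(zx)=\psi(z)\psi(x)\quad(z\in\U),
\]
for $x,y$ in any two tensor powers. Here $\Theta=\sum_{\mu\in Q^+}\Theta_\mu$ is the
quasi-$R$-matrix, with $\Theta_0=1\otimes 1$ and
$\Theta_\mu\in\U^+_\mu\otimes\U^-_{-\mu}$. See \cite[Chapter 4, \S27.3]{L94}, and
\cite{BW18} for the present conventions. The intertwiner is the sum
$\Upsilon=\sum_{\mu\in Q^+}\Upsilon_\mu$, with $\Upsilon_0=1$ and
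$\Upsilon_\mu\in\U^-_{-\mu}$, such that
\[
B_i\Upsilon=\Upsilon\psi(B_i),\qquad k_i\Upsilon=\Upsilon k_i\qquad(i\in\I).
\]
It was introduced in \cite{BW18}; see \cite{BK19} for general parameters. By
definition, $\ibar=\Upsilon\circ\psi$ on $\VV^{\otimes m}$. We have
\begin{equation}\label{eq:ibar}
\ibar B_i=B_i\ibar,\qquad \ibar k_i=k_{-i}\ibar,\qquad
\ibar(x\otimes u_n)=\ibar(x)\otimes u_n .
\end{equation}
The first two identities restate those for $\Upsilon$. The third holds because every
$F_i$ kills $u_n$, so that $\Theta$ fixes $x\otimes u_n$ and
$F_i(x\otimes u_n)=F_ix\otimes u_n$ for all $x$.

\begin{lem}\label{lem:fixed}
We have $\ibar(M_f)=M_f$ for $f\in I^m_+$.
\end{lem}

\begin{proof}
Write $M_f=M_{f'}\otimes u_a$. If $\mu\neq0$ and $\U^-_{-\mu}u_a\ne0$, then $\mu$ is a
sum of roots $\alpha_i$ with $i>a$, and so $\U^+_\mu M_{f'}=0$. Thus $\Theta$ fixes
$M_f$, and $\psi(M_f)=M_f$ by induction on $m$. Next, $\Upsilon M_f-M_f$ involves only
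tensors $M_g$ for which the sum of the entries of $g$ exceeds that of $f$. It lies in
$T_f$, since $\Upsilon$ commutes with the $k_i$. No such $g$ belongs to $f\cdot W$, so
$\Upsilon M_f=M_f$.
\end{proof}

\begin{prop}\label{prop:bar}
For all $x\in\VV^{\otimes m}$ and $0\le j<m$, we have
$\ibar(xH_j)=\ibar(x)H_j^{-1}$.
\end{prop}

\begin{proof}
The case $j\ge1$ is well known; cf.\ \cite{FKK98}. The eigenspaces of $H_1$ on
$\VV\otimes\VV$ are its two simple $\U$-submodules. They have different dimensions, so
$\psi$ preserves both. As the eigenvalues are $q^{-1}$ and $-q$, we get
$\psi(xH_1)=\psi(x)H_1^{-1}$. Being a $\U$-endomorphism of the middle factor of
$\VV^{\otimes(j-1)}\otimes\VV^{\otimes2}\otimes\VV^{\otimes(m-j-1)}$, the operator
$H_j$ commutes with $\Upsilon$ and with the two copies of $\Theta$ that join these
factors. The claim for $j\ge1$ follows.

For $j=0$, let $Z_m$ be the space of $x\in\VV^{\otimes m}$ for which the identity
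holds. It is a $\Ui$-submodule, by \eqref{eq:ibar} and Lemma~\ref{lem:commute}. By
\eqref{eq:B0} and Lemma~\ref{lem:fixed},
\[
\ibar(u_{\hf}H_0)=\ibar\big((B_0-\kappa q)u_{\hf}\big)=(B_0-\kappa q^{-1})u_{\hf}
=u_{\hf}(H_0+p-p^{-1})=u_{\hf}H_0^{-1}.
\]
So $u_{\hf}\in Z_1$, and $Z_1=\VV$ by Proposition~\ref{prop:cyclic} with $f=(\hf)$.
For $m\geq2$, induction and the last identity in \eqref{eq:ibar} give
$\VV^{\otimes(m-1)}\otimes u_n\subset Z_m$. Lemma~\ref{lem:lower}, with $d=1$ and
$a=n$, now gives $Z_m=\VV^{\otimes m}$.
\end{proof}

Let $h\mapsto\overline h$ be the anti-linear automorphism of $\HB$ that inverts each
$H_j$. We have shown that
\begin{equation}\label{eq:same}
\ibar(M_fh)=M_f\overline h\qquad(f\in I^m_+,\ h\in\HB).
\end{equation}
In particular, the matrix of $\ibar$ in the basis $\{M_g\}$ has entries in
$\Z[p^{\pm1},q^{\pm1}]$.

\subsection{The $\LL$-basis and the $\imath$-canonical basis}
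Let $\LL:W\to\Z$ be any weight function, that is, $\LL(ww')=\LL(w)+\LL(w')$ whenever
the lengths add. (For $m=1$, put $\LL(s_1)=1$.) Let $\VV^{\otimes m}_\LL$ be the
$\Q(v)$-space with basis $\{M_g\}$, on which the $H_j$ and $\ibar$ act by their generic
matrices evaluated at $p=v^{\LL(s_0)}$, $q=v^{\LL(s_1)}$. Formula \eqref{eq:same}
remains valid. When $\LL(s_1)\ne0$ one may also form $\Upsilon\circ\psi$ directly over
$\Q(v)$, and \eqref{eq:same} shows that the result is the same.

Each $g\in I^m$ is uniquely of the form $f\cdot w$, with $f\in I^m_+$ and $w$ of
minimal length; put $\ell(g)=\ell(w)$. Then $M_g=M_fH_w$, and these vectors form the
standard basis of the permutation module $T_f$. The Hecke bar involution
$M_fh\mapsto M_f\overline h$ is unitriangular in this basis, so \eqref{eq:same} gives
\begin{equation}\label{eq:tri}
\ibar(M_g)\in M_g+\sum_{\ell(g')<\ell(g)}\Z[v,v^{-1}]\,M_{g'} .
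\end{equation}
The \emph{$\LL$-basis} $\{c_g\}$ is the union of the parabolic Kazhdan--Lusztig bases
of the $T_f$; see \cite[Theorem 5.2]{L03} and \cite{Deo87}. Thus $c_g$ is fixed by the
Hecke bar involution and lies in $M_g+\sum_{\ell(g')<\ell(g)}v\Z[v]M_{g'}$.

Write $g'\preceq g$ if $g'\in g\cdot W$ and $\wt(M_g)-\wt(M_{g'})\in Q^+$. The
\emph{$\imath$-canonical basis} $\{b^\imath_g\}$ is defined by the conditions
\begin{equation}\label{eq:icb}
\ibar(b^\imath_g)=b^\imath_g,\qquad
b_g^\imath\in M_g+\sum_{g'\preceq g,\ g'\ne g}v\Z[v]\,M_{g'} .
\end{equation}
Its existence and uniqueness come out of the proof of the second theorem of
\cite{BWW18}.

\begin{thm}\label{thm:bases}
For every weight function $\LL$ and every $g\in I^m$, the vector $c_g$ is the unique
solution of \eqref{eq:icb}. Hence the $\imath$-canonical basis of
$\VV^{\otimes m}_\LL$ is its $\LL$-basis.
\end{thm}

\begin{proof}
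By \eqref{eq:same}, $c_g$ is fixed by $\ibar$. The rest is the usual uniqueness
argument. Let $D\subset I^m$ be such that the span of $\{M_{g'}\mid g'\in D\}$ is
$\ibar$-stable, and let $y$ be a $\ibar$-fixed vector whose coefficients outside $D$
lie in $v\Z[v]$. Then these coefficients vanish. Indeed, a nonzero one with $\ell(g')$
maximal would be invariant under $v\mapsto v^{-1}$ by \eqref{eq:tri}, which is
impossible.

We may take $D=\{g'\mid g'\preceq g\}$, because $\psi$ preserves weights, $\Upsilon$
can only lower them, and $\ibar$ preserves each $T_f$. With $y=c_g$, this shows that
$c_g$ satisfies \eqref{eq:icb}. Taking $D=\emptyset$, and for $y$ the difference of
two solutions, gives uniqueness.
\end{proof}

\section{The $\jmath$-Schur duality via symmetric tensors}
\label{sec:odd}

In this section $N\ge3$ is odd, so that $0\in I$ and $0\notin\I$. We keep the rest of
the notation, writing $\jmath$ in place of $\imath$.

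\subsection{The coideal subalgebra $\Uj$}
The algebra $\Uj$ is generated by the elements \eqref{eq:B}, where now
\[
\varsigma_{\hf}=p^{-1},\qquad\varsigma_{-\hf}=pq^{-1},\qquad
\varsigma_i=1\quad(|i|>1).
\]
Since $K_{-1/2}^{-1}F_{1/2}=q^{-1}F_{1/2}K_{-1/2}^{-1}$, these are again the generators
$e_i=B_i$ and $f_i=B_{-i}$ of \cite{BWW18}. Formula \eqref{eq:three} is unchanged.

We used that $N$ is even in exactly three places: for the generator $B_0$ in
Lemma~\ref{lem:commute}, to start the induction in Proposition~\ref{prop:cyclic}, and
for the equality $Z_1=\VV$ in Proposition~\ref{prop:bar}. Here are the replacements,
in the order in which they are needed.

\begin{lem}\label{lem:odd}
The following hold.
\begin{enumerate}
\item The elements $B_{\pm\hf}$ commute with $H_0$ on $\VV$.
\item For $f=(0,\dots,0)$, we have $P_f=\Uj_{<0}M_f$.
\item For $\F$ as in Section~\ref{sec:bases} and $x\in\VV$, we have
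$\jbar(xH_0)=\jbar(x)H_0^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The nonzero values of $B_{\pm\hf}$ on basis vectors are
\[
B_{\hf}u_1=u_0,\qquad B_{\hf}u_{-1}=p^{-1}u_0,\qquad B_{-\hf}u_0=u_{-1}+pu_1 .
\]
Both operators kill the $H_0$-eigenvector $u_{-1}-p^{-1}u_1$. Both preserve the span
of $u_0$ and $u_{-1}+pu_1$, on which $H_0$ is the scalar $p^{-1}$.

(2) Here $J(f)=\{0,\dots,m-1\}$. So $P_f=\bigoplus_{g\in I^m_+}(P_f\cap T_g)$, and each
summand has dimension at most one by \eqref{eq:inv}. For $i>0$, the matrix of $B_{-i}$
has nonnegative entries, and those which raise an entry $i-\hf$ by $1$ are positive.
Any $g\in I^m_+$ is reached from $f$ by such moves. Hence $M_g$ has a positive
coefficient in $zM_f$, for some product $z$ of these $B_{-i}$. Then $\pi_g(zM_f)$
spans $P_f\cap T_g$, and it lies in $\Uj_{<0}M_f$ by Lemma~\ref{lem:orbit}.

(3) By (1) and (2), all of Section~\ref{sec:duality} is valid for $\Uj$. In particular
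$\VV=\Uj u_1$, so it is enough to treat $x=u_1$. By Lemma~\ref{lem:fixed}, $\jbar$
fixes $u_0$ and $u_1$. Therefore
\[
\jbar(u_1H_0)=\jbar(B_{-\hf}u_0-pu_1)=B_{-\hf}u_0-p^{-1}u_1
=u_1(H_0+p-p^{-1})=u_1H_0^{-1}.\qedhere
\]
\end{proof}

\subsection{The $(\Uj,\HB)$-duality and the $\jmath$-canonical basis}
With Lemma~\ref{lem:odd} inserted at the three places listed above, the proofs of
Theorems~\ref{thm:duality} and~\ref{thm:bases} apply word for word, and give the
remaining two theorems of \cite{BWW18}.

\begin{thm}[$\jmath$-Schur duality]
The actions of $\Uj$ and $\HB$ commute, and
\[
\Phi(\Uj)=\End_{\HB}(\VV^{\otimes m}),\qquad
\End_{\Uj}(\VV^{\otimes m})^{\mathrm{op}}=\Psi(\HB).
\]
\end{thm}

\begin{thm}
For every weight function $\LL$, the $\jmath$-canonical basis of
$\VV^{\otimes m}_\LL$ exists and equals the $\LL$-basis.
\end{thm}

\end{document}
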